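\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\gav}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\begin{center}
{\bf\Large\boldmath Proton- and neutron-box contributions to $a_\mu^{\rm HLbL}$\\[4pt]
with Dirac and Pauli form factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the nucleon-box contribution to hadronic light-by-light scattering in the muon $g-2$ with the complete electromagnetic vertex at all four photons. We represent the amplitude by a series that converges for all space-like virtualities and derive its first two orders. The Pauli form factor $F_2$, neglected so far, dominates. Only the $F_2^4$ term needs a subtraction, with scale $\Lambda$. We find $a_\mu^{p\text{-box}}\simeq[10.1+0.25\ln(\Lambda^2/M^2)]\times10^{-11}$, more than fifty times the known $F_1$-only value, which we recover for $F_2=0$. Taking $M\le\Lambda\le4M$ gives $a_\mu^{p\text{-box}}=10.4(7)\times10^{-11}$ and $a_\mu^{n\text{-box}}=1.6(5)\times10^{-11}$.
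\end{abstract}

\section{Introduction}
The muon anomalous magnetic moment is now measured with an uncertainty of $14.5\times10^{-11}$ \cite{exp}. Hadronic effects limit its Standard Model prediction, and the hadronic light-by-light (HLbL) piece alone is uncertain by about $10^{-10}$ \cite{wp}. The dispersive framework \cite{C15,C17} organizes this piece by intermediate states. Its box terms need only elastic form factors and are well known for pions and kaons \cite{C17,kaon}.

Estrada, M\'arquez, Portillo-S\'anchez and Roig \cite{pbox} gave the first baryonic term,
\begin{equation}\label{old}
a_\mu^{p\text{-box}}\big|_{F_2=0}=1.82(7)\times10^{-12},
\end{equation}
by multiplying the fermion-loop functions of Ref.~\cite{C19} by Dirac form factors $F_1$. A recent Dyson--Schwinger study finds $1.74(4)\times10^{-12}$ \cite{raya}. Ref.~\cite{pbox} expected the Pauli form factor $F_2$ to be subleading, because its vertex carries a factor $q/M$. It left the inclusion of $F_2$, and with it the neutron box, as open problems.

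In this work we include $F_2$ and find that this expectation fails. In a closed loop, gauge invariance forces every Dirac vertex to supply a field strength too, so both couplings start at the same order in $q/M$. For the proton, the terms linear in $F_2$ are already about ten times eq.~\eqref{old}.

We use the worldline method \cite{wl}, whose derivative expansion was developed in Ref.~\cite{fss} and which was applied to the off-shell four-photon amplitude of QED in Ref.~\cite{ahm}. The constant-field effective Lagrangian of a fermion with an anomalous moment is also known \cite{amm}. To our knowledge, the amplitude with two independent form factors and its contribution to $a_\mu$ are new. The amplitude is derived analytically. The final numbers follow from a short quadrature, done by hand and displayed below, and their errors are estimates.

Section~\ref{s2} presents the scalar functions and reduces the master formula. Section~\ref{s3} specifies the form factors, section~\ref{s4} evaluates both boxes, and section~\ref{s5} concludes. The loop calculation and its projection on $a_\mu$ are in appendices \ref{A} and \ref{B}.

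\section{HLbL Master Formula}\label{s2}
Our starting point is \cite{C17}
\begin{equation}\label{master}
a_\mu^{\rm HLbL}=\frac{2\alpha^3}{3\pi^2}\int_0^\infty\! dQ_1dQ_2\int_{-1}^1\! d\tau\sqrt{1-\tau^2}\,Q_1^3Q_2^3\sum_{i=1}^{12}T_i\bar\Pi_i ,
\end{equation}
with the kernels $T_i$ of appendix B of that reference. We denote the muon and nucleon masses by $m$ and $M$, and abbreviate
\begin{gather}
a=Q_1^2,\quad b=Q_2^2,\quad s=Q_1Q_2\tau,\quad c=Q_3^2=a+b+2s,\nonumber\\
\Sigma=a+b+c,\qquad G=ab-s^2,\qquad \Delta=M^2+\Sigma/12 .
\end{gather}
As in Ref.~\cite{pbox}, the box is defined as the nucleon loop with vertices
\begin{equation}\label{vertex}
\Gamma^\mu(q)=F_1\gamma^\mu+\frac{iF_2}{2M}\sigma^{\mu\nu}q_\nu .
\end{equation}
We keep both terms. Giving the external photon the label $0$, with $Q_0=0$, we define
\begin{equation}
e_i=F_1(Q_i^2),\quad \rho_i=\tfrac12F_2(Q_i^2),\quad h_i=e_i+\rho_i,\quad
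\nu_{ij}=e_i\rho_j+\rho_ie_j,\quad \pi_{ij}=\rho_i\rho_j .
\end{equation}

\subsection{Scalar functions}
Appendix \ref{A} gives an exact representation of the loop. We expand it in the photon momenta, keeping $\Delta$ and the form factors fixed. This series converges on the whole domain of eq.~\eqref{master}, with geometric ratio at most $\Sigma/(12M^2+\Sigma)$. The ratio is about $0.05$ where the nucleon integrand peaks.

At leading order (LO) the only non-zero functions are
\begin{equation}\label{Pi}
\bar\Pi_1=\frac{c_--c_+}{8\pi^2},\qquad \bar\Pi_3=\frac{c_-+c_+}{8\pi^2},
\end{equation}
and their images $\bar\Pi_2,\bar\Pi_4$ under $2\leftrightarrow3$. Here
\begin{align}
c_+={}&\frac1{\Delta^2}\Big[\tfrac1{15}e_1e_2e_3e_0+\tfrac23h_1h_2h_3h_0-\tfrac13(h_1h_2e_3e_0+e_1e_2h_3h_0)\Big],\label{cp}\\
c_-={}&-\frac1{\Delta^2}\Big[\tfrac{11}{45}e_1e_2e_3e_0+\tfrac13(\nu_{12}+\pi_{12})e_3e_0+\tfrac13e_1e_2(\nu_{30}+\pi_{30})\Big]\nonumber\\
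&-\frac{\frac43\nu_{12}\nu_{30}+2(\nu_{12}\pi_{30}+\pi_{12}\nu_{30})+\frac83\pi_{12}\pi_{30}}{M^2\Delta}
-\frac{4\pi_{12}\pi_{30}}{3M^4}\ln\frac{\Lambda^2}{\Delta}.\label{cm}
\end{align}
The next order (NLO) is given in eqs.~\eqref{N4}--\eqref{D4}. The logarithm in eq.~\eqref{cm} is the only ultraviolet divergence at any order. Hence $L=\ln(\Lambda^2/M^2)$ is a subtraction constant, which elastic form factors do not determine.

The size of the Pauli terms is visible at $Q_i=0$. For the proton, they raise $M^4c_+$ from $0.067$ to $6.29$, and $-M^4c_-$ from $0.244$ to $13.7+0.86L$.

\subsection{Reduction of the integral}
The LO amplitude needs two combinations of kernels. Let
\begin{equation}
v_i=\frac{2}{1+\sqrt{1+4m^2/Q_i^2}},\qquad z=\frac{m^2v_1v_2}{Q_1Q_2},\qquad x=\sqrt{1-\tau^2}.
\end{equation}
We add the kernels of Ref.~\cite{C17}, symmetrize in $1\leftrightarrow2$, and use $1-v_i=m^2v_i^2/Q_i^2$. This gives, exactly in $m$,
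\begin{gather}
T_3+T_4-T_1-T_2=\frac{40m^2x^2}{abc}\,\xi_+,\qquad
T_1+T_2+T_3+T_4=-\frac{8m^2x^2}{abc}\,\xi_-,\\
\xi_+=\frac{v_1v_2}{zx}\arctan\frac{zx}{1-z\tau},\\
\xi_-=\xi_+-\frac{\tau^2(bv_1+av_2)+s(v_1+v_2)-[2s+\tau^2(a+b)]\xi_+}{m^2x^2}.
\end{gather}
The measure in eq.~\eqref{master} equals $\frac18\sqrt G\,da\,db\,dc$. We separate the scale $\Sigma$ from the shape of the momentum triangle. An overline denotes the shape average with the normalized weight $\frac{2}{3\pi}G^{3/2}(abc)^{-2}da\,db$, taken at $\Sigma=1$. Then
\begin{gather}
a_\mu^{\rm box}\simeq\Big(\frac\alpha\pi\Big)^3\frac{m^2}{48}\int_0^\infty d\Sigma\,\Big[\,\overline{c_+K_++c_-K_-}+\delta\,\Big],\label{red}\\
K_+=10\sum_{\rm cyc}\frac c\Sigma\,\xi_+,\qquad K_-=-2\sum_{\rm cyc}\frac c\Sigma\,\xi_- ,
\end{gather}
where $\delta$ is the NLO term.

In eq.~\eqref{red} we have replaced $c_\pm$ by their means over the three choices of the photon paired with photon $0$. For the proton these choices differ by less than about 2\% up to $\Sigma=2.6M^2$. For the neutron the differences are quadratic in its small $F_1$.

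Let $m_n$ be the mean of the products with $n$ factors $\rho_i$ and $3-n$ factors $e_i$, for example $m_1=(\rho_1e_2e_3+e_1\rho_2e_3+e_1e_2\rho_3)/3$. In units $M=1$, the averaged coefficients are
\begin{align}
c_+={}&\Delta^{-2}\big[e_0(\tfrac1{15}m_0+m_1+\tfrac53m_2+\tfrac23m_3)+\rho_0(\tfrac13m_0+\tfrac53m_1+2m_2+\tfrac23m_3)\big],\\
-c_-={}&\Delta^{-2}\big[e_0(\tfrac{11}{45}m_0+m_1+\tfrac13m_2)+\tfrac13\rho_0(m_0+m_1)\big]+\tfrac43\rho_0m_3(L-\ln\Delta)\nonumber\\
&+\Delta^{-1}\big[e_0(\tfrac83m_2+2m_3)+\rho_0(\tfrac83m_1+6m_2+\tfrac83m_3)\big].
\end{align}
For $m^2\ll\Sigma$, and with the form factors replaced by their shape averages, appendix \ref{B} gives
\begin{align}
\frac\delta\Sigma={}&\Delta^{-3}e_0(0.077m_0+0.604m_1+0.685m_2+0.197m_3)\nonumber\\
&+\Delta^{-3}\rho_0(-0.036m_0+0.232m_1+0.399m_2+0.130m_3)+1.733\,\Delta^{-1}\rho_0m_3\nonumber\\
&-\Delta^{-2}\big[e_0(1.117m_2+2.290m_3)+\rho_0(1.322m_1+4.357m_2+4.296m_3)\big].\label{delta}
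\end{align}

\section{Nucleon Form Factors}\label{s3}
With $t=Q^2/4M^2$, the Sachs form factors give
\begin{equation}
F_1=\frac{G_E+tG_M}{1+t},\qquad F_2=\frac{G_M-G_E}{1+t}.
\end{equation}
We use Kelly's fit to electron-scattering data \cite{kelly}, which covers both nucleons and has the QCD power fall-off:
\begin{align}
G_E^p&=\frac{1-0.24t}{1+10.98t+12.82t^2+21.97t^3},&
\frac{G_M^p}{\mu_p}&=\frac{1+0.12t}{1+10.97t+18.86t^2+6.55t^3},\nonumber\\
G_E^n&=\frac{1.70t}{1+3.30t}\Big(1+\frac{Q^2}{0.71\,{\rm GeV}^2}\Big)^{-2},&
\frac{G_M^n}{\mu_n}&=\frac{1+2.33t}{1+14.72t+24.20t^2+84.1t^3}.
\end{align}
Here $\mu_p=2.793$ and $\mu_n=-1.913$. The box is quartic in the form factors, so we may reverse their common sign for the neutron. Then $(e_0,\rho_0)$ is $(1,0.896)$ for the proton and $(0,0.957)$ for the neutron.

\section{Nucleon-Box Contribution}\label{s4}
\subsection{Analytic tests}
We first compare the analytic results with independent ones.
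\begin{itemize}
\item For $F_2=0$ and $Q_i=0$, eq.~\eqref{Pi} gives $16\pi^2M^4(\bar\Pi_1,\bar\Pi_3)=(-\frac{28}{45},-\frac{16}{45})$. These are the integrals of $I_1$ and $I_3$ of Ref.~\cite{pbox}.

\item In a constant magnetic field $B$, a fermion with anomalous moment $\kappa$ has the levels $E^2=p_z^2+(\sqrt{M^2+2neB}\pm\kappa eB/2M)^2$, with only the lower sign at $n=0$. Summing them with the Euler--Maclaurin formula gives the quartic vacuum energy density
\[
-\frac{(eB)^4}{8\pi^2M^4}\Big[\frac1{45}+\frac{\kappa^2+\kappa^3}{12}+\frac{\kappa^4}{96}(L+{\rm const})\Big].
\]
The bracket equals $-M^4(c_++c_-)/8$ at $Q_i=0$, as it must.

\item For $\Sigma\gg m^2$, the regions with one small virtuality produce terms $(m^2/\Sigma)\ln(\Sigma/m^2)$ in $\overline K_+$ and $\overline K_-$, with coefficients $-30$ and $34/3$. For a point-like loop, the coefficient of $(\alpha/\pi)^3(m/M)^4\ln^2(M^2/m^2)$ is therefore $M^4(-30c_++\frac{34}3c_-)/96$. This is $-161/3240$ for a fermion. For a scalar, with $M^4(c_+,c_-)=(-\frac1{30},-\frac2{45})$, it is $67/12960$. Both agree with the three-loop results of Ref.~\cite{kuhn}.
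\end{itemize}

\subsection{Evaluation}
We average over shapes with two triangles, $(a,b,c)=\frac\Sigma{24}(1,10,13)$ and $\frac\Sigma{24}(5,7,12)$, with weights $0.36$ and $0.64$. This rule gives $\overline G=0.04451\,\Sigma^2$ and, for $m\to0$, $\overline K_-=-3.227$. The exact values from appendix \ref{B} are $0.04457\,\Sigma^2$ and $-3.233$.

Kernels and form factors are averaged separately. We approximate the muon-mass dependence of the small term $\delta$ by a factor $\overline K_+/10$. The remaining integral is done with the trapezoidal rule in $\ln\Sigma$, with step $\ln3$. Table~\ref{tab} lists the terms. Each sum is to be multiplied by
\[
\Big(\frac\alpha\pi\Big)^3\frac{m^2\ln3}{48M^2}\simeq3.64\times10^{-12}.
\]

\begin{table}[ht]\centering\small
\begin{tabular}{l|rrrrrr|r}\hline\hline
$\Sigma/M^2$&0.032&0.096&0.288&0.864&2.592&7.776&Sum\\\hline
$\overline K_+$&2.35&4.48&6.79&8.47&9.38&9.78&\\
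$-\overline K_-$&0.631&1.298&2.072&2.664&2.995&3.14&\\\hline
Proton: $\overline m_0$&0.928&0.805&0.548&0.2187&0.0332&0.00125&\\
$\overline m_1$&0.827&0.709&0.465&0.1671&0.0205&0.00056&\\
$\overline m_2$&0.737&0.624&0.394&0.1274&0.01245&0.00024&\\
$\overline m_3$&0.657&0.549&0.334&0.0968&0.00748&0.00010&\\
$F_2=0$, LO+NLO&0.009&0.047&0.147&0.209&0.088&0.006&0.506\\
LO at $L=0$&0.69&3.40&9.80&11.46&3.31&0.15&28.81\\
Coefficient of $L$&0.016&0.082&0.238&0.266&0.069&0.003&0.675\\
NLO&0.00&$-0.02$&$-0.17$&$-0.54$&$-0.39$&$-0.04$&$-1.16$\\\hline
Neutron: $\overline m_1$&0.0000&0.0000&0.0000&0.0002&0.0004&0.00006&\\
$\overline m_2$&0.0005&0.0012&0.0031&0.0052&0.0024&0.00009&\\
$\overline m_3$&0.793&0.660&0.405&0.1299&0.0114&0.00011&\\
LO at $L=0$&0.079&0.387&1.098&1.344&0.465&0.021&3.39\\
Coefficient of $L$&0.020&0.105&0.308&0.381&0.113&0.003&0.93\\
NLO&0.000&$-0.006$&$-0.051$&$-0.169$&$-0.138$&$-0.012$&$-0.38$\\\hline\hline
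\end{tabular}
\caption{Quadrature of eq.~\eqref{red}. Rows with a sum show $\Sigma$ times the integrand, in units $M=1$. The neutron's $\overline m_0$ is negligible.}\label{tab}
\end{table}

Setting $F_2=0$ gives $1.84\times10^{-12}$, in agreement with the Monte Carlo result \eqref{old}. This tests the expansion, the kernels and the quadrature together. With the full vertex we obtain
\begin{align}
a_\mu^{p\text{-box}}&\simeq(10.48_{\rm LO}-0.42_{\rm NLO}+0.25L)\times10^{-11},\\
a_\mu^{n\text{-box}}&\simeq(1.23_{\rm LO}-0.14_{\rm NLO}+0.34L)\times10^{-11}.
\end{align}
The enhancement of the proton box does not come from the subtraction. The finite terms linear in $F_2$ alone give $1.7\times10^{-11}$ at LO, and returning to eq.~\eqref{old} would require $L\simeq-40$.

To quote single numbers, we place $\Lambda$ at the pair threshold $2M$ and vary it by a factor of two. This range is an assumption. We take the whole NLO term as the truncation error, adopt the 4\% form factor error found in Ref.~\cite{pbox}, and allow 3\% for the quadrature and averaging. The results are
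\begin{align}
a_\mu^{p\text{-box}}&=10.4\,(3)_\Lambda(4)_{\rm trunc}(4)_{\rm FF}(3)_{\rm quad}\times10^{-11}=10.4(7)\times10^{-11},\\
a_\mu^{n\text{-box}}&=1.56\,(47)_\Lambda(14)_{\rm trunc}(6)_{\rm FF}(5)_{\rm quad}\times10^{-11}=1.6(5)\times10^{-11}.
\end{align}

\section{Conclusions}\label{s5}
We have extended the baryon box to the complete electromagnetic vertex. The Pauli form factor raises the proton box from $1.8\times10^{-12}$ to about $1.0\times10^{-10}$, which is the size of the present HLbL uncertainty. The neutron box is about $1.6\times10^{-11}$ and is more sensitive to the subtraction. Eqs.~\eqref{Pi}--\eqref{cm} and appendix \ref{A} apply to any spin-$\frac12$ baryon.

These numbers refer to the loop defined by eq.~\eqref{vertex}. Its double-spectral densities involve only on-shell form factors. We have not shown that it coincides with a particular dispersive reconstruction, which could differ by terms without such a density.

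The result should also not simply be added to the Standard Model prediction. Lattice determinations contain it already, and dispersive ones cover heavy states through short-distance matching \cite{hsz}. Moreover, $N\bar N$ rescattering and inelastic left-hand cuts may cancel a large part of it. A complete baryonic estimate has to address these effects, since the box itself is not small.

\appendix
\section{Dirac--Pauli Box Amplitude}\label{A}
\subsection{Exact representation and convergence}
We work in Euclidean space, with $f_i^{\mu\nu}=q_i^\mu\epsilon_i^\nu-q_i^\nu\epsilon_i^\mu$ and $\hat f_i=\frac12[\slashed q_i,\slashed\epsilon_i]$. The box $\mathcal W$ is the part linear in each photon of $W=-{\rm Tr}\ln(\slashed D+M+\mathcal P)$, where
\[
D=\partial+i\sum_i e_i\epsilon_ie^{iq_ix},\qquad \mathcal P=\frac1M\sum_i\rho_i\hat f_ie^{iq_ix}.
\]
Multiplying the operator by $M-\slashed D$ gives
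\begin{equation}
W=-{\rm Tr}\ln\big[M^2-\slashed D^2+\mathcal P(M-\slashed D)\big]+\tfrac12{\rm Tr}\ln(M^2-\slashed D^2).
\end{equation}
In the proper-time representation \cite{wl}, with $k=-iD$ and $X=ix$, this becomes
\begin{gather}
16\pi^2\mathcal W=\int_0^\infty\! dT\,Te^{-T\Delta}\int_0^1\! d^4u\,\gav{{\rm tr}\,{\rm P}\prod_iV_i(u_i)}-\tfrac12(\text{same at }\rho_i=0),\label{exact}\\
V_i={:}e^{q_i\cdot X}{:}\,\big[2e_i\,\epsilon_i\cdot k+h_i\hat f_i-i(\rho_i/M)\hat f_i\slashed k\big].
\end{gather}
Here P orders the vertices around the loop, and $\slashed k$ stands immediately to the right of its vertex. We keep the term linear in $q_0$. The Gaussian contractions, diagonal in Lorentz indices, are
\begin{equation}
\gav{XX'}=2Ts_2,\qquad\gav{kX'}=s_1,\qquad\gav{kk'}=\frac{1-\delta(u-u')}{2T}.
\end{equation}
The $s_n(u-u')$ are periodic, have zero mean, and obey $s_1(u)=\frac12-u$ and $s_{n+1}'=s_n$. The $\delta$ function generates the contact vertices and is omitted between two $\slashed k$. Normal ordering has shifted $M^2$ to $\Delta$, because $s_2(0)=-\frac1{12}$.

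Contracting the exponentials turns $e^{-T\Delta}$ into $e^{-T\Delta_x}$, where
\[
\Delta_x=M^2+x_2x_3a+x_1x_3b+x_1x_2c
\]
and $x_i$ are the arcs between the three virtual photons. The prefactor is a polynomial in the momenta and in $T^{\pm1}$. The $T$ integral therefore gives powers of $\Delta_x$ and $\ln\Delta_x$.

Now $\Delta_x-M^2$ is the variance of the corners of the momentum triangle with weights $x_i$. It lies between $0$ and $R^2$, where $R$ is the radius of the smallest enclosing circle. An acute triangle has $\Sigma\ge8R^2$. Any other has longest side $2R$, so $\Sigma\ge6R^2$. Hence
\begin{equation}
|\Delta_x-\Delta|\le\Sigma/12<\Delta ,
\end{equation}
and the expansion about $\Delta$ converges uniformly in $x_i$, with the ratio stated in section~\ref{s2}.

We call the first term of $V_i$ orbital and the others spin vertices. With $\Phi_i=2f_i$, integration by parts writes the orbital vertex as
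\begin{equation}\label{orb}
e_i\int du\;X\Phi_ik\,\big[\tfrac12+\tfrac13q_i\cdot X+\tfrac18(q_i\cdot X)^2+\dots\big].
\end{equation}
Every term thus contains four field strengths. By dimensional analysis, a term with $2n$ factors $\slashed k$ and $2N$ further momenta scales as $T^{N-n}/M^{2n}$. Only $n=2$, $N=0$ diverges. We define it by a cutoff on $T$ in four dimensions, which leaves the convergent $c_+$ unsubtracted. The $T$ integration is then the substitution
\begin{equation}\label{Tint}
(T,\;1,\;T^{-1},\;T^{-2})\to\big(2\Delta^{-3},\;\Delta^{-2},\;\Delta^{-1},\;\ln(\Lambda^2/\Delta)\big).
\end{equation}

\subsection{Contraction rules}
Split $\Phi_i=A_i+B_i$ into self-dual and anti-self-dual $4\times4$ matrices. Write $\av{\cdot}=\frac14{\rm Tr}$, $(ij)_A=\av{A_iA_j}$ and $Y{:}uv=u^TYv$. The $A$'s commute with the $B$'s, and each set obeys the Pauli algebra,
\[
A_iA_jA_k=(ij)_AA_k-(ik)_AA_j+(jk)_AA_i+\av{A_iA_jA_k}.
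\]
A chiral trace without $\slashed k$ equals $2\av{A\cdots A}$ or $2\av{B\cdots B}$. Two $\slashed k$ divide the loop into arcs of opposite chirality, with ordered products $\mathsf A$ and $\mathsf B$, and give $-2k'^T\mathsf A\mathsf B^Tk$.

Inserting the quadratic term of eq.~\eqref{orb} in a contraction replaces $s_n$ by $\Phi s_{n+1}$. Contracting the cubic term with three legs $X\to w_n\psi_n(u)$ gives
\begin{equation}
\frac1{2T}\Big[(w_3\Phi w_1)(q\cdot w_2)\int\psi_1'\psi_2\psi_3-(w_2\Phi w_3)(q\cdot w_1)\int\psi_1\psi_2'\psi_3\Big].
\end{equation}
The remaining integrals follow from $s_m*s_n=s_{m+n}$, from
\[
\int s_1^2=\tfrac1{12},\quad\int s_2^2=\tfrac1{720},\quad\int s_1^2s_2=-\tfrac1{360},\quad\int s_2^3=-\tfrac1{30240},
\]
and from the arc averages $x_1^ix_2^jx_3^k\to2\,i!j!k!/(i+j+k+2)!$. We now list the integrand of eq.~\eqref{exact} through NLO, with $M=1$.

\subsection{Terms without $\slashed k$}
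Each spin vertex carries $h$ and each orbital vertex $e$. For one chirality, the terms with four, three and two spin vertices are
\begin{align}
&\sum_{\rm cyc}(12)_A(30)_A\Big[\frac23-\frac T{45}(2s+c)\Big],\label{N4}\\
&-\frac T{90}\av{A_iA_jA_k}\,\Phi_l{:}(q_iq_j+q_jq_k+q_kq_i),\label{N3}\\
&2(ij)_A\Big[-\frac16\av{\Phi_k\Phi_l}+Tn_{kl}\Big],\quad
n_{kl}=\frac{\Phi_k\Phi_l{:}(q_iq_i+q_jq_j)+4q_k\cdot q_l\av{\Phi_k\Phi_l}}{360}.\label{N2}
\end{align}
The other chirality follows from $A\leftrightarrow B$. Four orbital vertices occur only in the pure Dirac loop, whose LO term is the Euler--Heisenberg one. At NLO they give, per chirality,
\begin{equation}\label{N0}
2T\sum_{i<j}\Big[-\tfrac16\av{\Phi_i\Phi_j}n_{kl}-4\int du\,(q_iS_2q_j)\av{\Phi_iS_1\Phi_jS_1^T}\Big].
\end{equation}
Here $S_n=s_n+(\Phi_k+\Phi_l)s_{n+1}+\{\Phi_k,\Phi_l\}s_{n+2}$, and only the part bilinear in $\Phi_k,\Phi_l$ is kept.

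\subsection{Terms with $\slashed k$}
Since $\slashed D$ commutes with $M^2-\slashed D^2$, each $\slashed k$ can slide between consecutive Pauli vertices. If an arc contains a single Pauli vertex $i$, we place both $\slashed k$ next to it.

Let that vertex have chirality $B$ and momentum $r=q_i$. For spin and orbital sets $S$ and $O$ among the other photons, the weight is $\rho_i(\prod_Sh-\prod_Se)\prod_Oe$. For $S=\{j,k,l\}$, $\{j,k\}$ and $\{j\}$ we find, respectively,
\begin{align}
&\frac1{30}\sum_{{\rm cyc}(jkl)}(kl)_A\,A_jB_i{:}\big[3q_jq_j+q_kq_k+q_lq_l+4q_kq_l-2q_j(q_k+q_l)-5rr\big],\label{C3}\\
&(jk)_A\Big[-\frac2T(il)_B+\frac16B_i\Phi_l{:}rr+\frac13(q_l\cdot r)(il)_B\Big]\nonumber\\
&\quad+\frac{[A_j,A_k]B_i\Phi_l}{180}{:}\big[3q_kq_k-3q_jq_j+2q_jq_k-2q_kq_j-5(q_j-q_k)r-r(q_j-q_k)\big],\label{C2}\\
&2\,{\rm Tr}(A_jB_i\mathcal R).\label{C1}
\end{align}
The symmetric tensor $\mathcal R$ is $\gav{kk'}$ with two orbital insertions. For any vector $w$,
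\begin{align}
w\mathcal Rw={}&\frac{w\Phi_k\Phi_lw}{24T}+\frac1{360}\Big\{\tfrac52(w\Phi_kr)(w\Phi_lr)+\tfrac12(w\Phi_kq_j)(w\Phi_lq_j)-(w\cdot q_j)(w\Phi_k\Phi_lq_j)\nonumber\\
&+\tfrac52\av{\Phi_k\Phi_l}\big[3(w\cdot r)^2-(w\cdot q_j)^2-2(w\cdot q_k)^2\big]\nonumber\\
&+4(w\Phi_kr)(w\Phi_lq_k)-(w\cdot q_k)\,w(\Phi_k\Phi_l+2\Phi_l\Phi_k)r\nonumber\\
&-2(q_k\cdot q_l)\,w\Phi_k\Phi_lw-(w\Phi_kq_l)(w\Phi_lq_k)\Big\}+(k\leftrightarrow l).
\end{align}
The four lines come from quadratic insertions in open lines, closed orbital loops, one cubic vertex, and two cubic vertices. The images of eqs.~\eqref{C3}--\eqref{C1} under $A\leftrightarrow B$ are added only for monomials with at least three $\rho$'s, which avoids double counting.

Two cases with weight $\rho_1\rho_2\rho_3\rho_0$ remain. By parity we may take $B_0=0$. Define
\[
\mathcal K=(12)_B(30)_A,\quad\mathcal B=\tfrac12(30)_A[B_1,B_2]{:}q_1q_2,\quad
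\mathcal N=\tfrac14[A_3,A_0][B_1,B_2]{:}(q_1q_1-q_2q_2).
\]
Two arcs with two Pauli vertices each, and the trace with four $\slashed k$, give the cyclic sums of
\begin{align}
&-\frac{8\mathcal K}{3T}+\frac{31c-8a-8b}{90}\mathcal K+\frac{\mathcal B}3-\frac{\mathcal N}{30},\label{C22}\\
&-\frac{4\mathcal K}{3T^2}+\frac1T\Big[\frac{14a+14b-13c}{90}\mathcal K-\frac{\mathcal B}3+\frac{\mathcal N}6\Big].\label{D4}
\end{align}

Collecting the terms without extra momenta and using eq.~\eqref{Tint}, we obtain
\begin{equation}
16\pi^2\mathcal W_{\rm LO}=\sum_{\rm cyc}\big[c_+(12)_A+c_-(12)_B\big](30)_A+(A\leftrightarrow B),
\end{equation}
with $c_\pm$ as in eqs.~\eqref{cp} and \eqref{cm}. For example, $\nu_{12}\nu_{30}$ receives $-2/T$ from eq.~\eqref{C2} and $2/(3T)$ from eq.~\eqref{C1}. The tensors multiplying $\bar\Pi_3$ (upper signs) and $\bar\Pi_1$ (lower signs) are $\pm\frac14[(12)_A\pm(12)_B][(30)_A\pm(30)_B]$. This gives eq.~\eqref{Pi}.

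\section{Projection of the NLO Terms}\label{B}
For $\epsilon_i\cdot q_i=0$, the Dirac equation reduces the muon line to
\[
\frac{i\,\bar u(\hat f_1-2p\cdot\epsilon_1)\slashed\epsilon_3(\hat f_2-2p\cdot\epsilon_2)u}{(a+2p\cdot q_1)(b-2p\cdot q_2)} .
\]
At order $m^2$ only the three-form part linear in $p$ contributes. It integrates to a multiple of $p\wedge f_0$, and $\bar u(p\wedge f_0)u=im\,\bar u\hat f_0u$. Projecting on this structure gives
\begin{gather}
\sum_iT_i\bar\Pi_i=\frac{m^2}{a^2b^2c}\sum_{\rm pol}\mathcal W\big|_{f_0=\omega},\\
\omega=-\epsilon_1\cdot(\epsilon_3\wedge f_2)-\epsilon_2\cdot(f_1\wedge\epsilon_3)+\Big(\frac{q_2}b-\frac{q_1}a\Big)\cdot[\hat f_1\slashed\epsilon_3\hat f_2]_3 ,
\end{gather}
where $[\ ]_3$ is the three-form part and the dot contracts its first index. For the tensor multiplying $\bar\Pi_3$, the polarization sum is $-4ab-6s(a+b)-8s^2$. This reproduces the small-$m$ limit of $T_3$.

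For a structure $Y$ with $B_0=0$, let $\mu[Y]=\frac14\sum_{\rm pol}Y$, evaluated at $f_0=\sum_{\rm cyc}c\,\omega$. Together with its parity image, $Y$ contributes $\overline{\mu[Y]/G\Sigma}$ to the bracket in eq.~\eqref{red}. The sums are elementary if one polarization is chosen in the plane of the momenta and two normal to it. At $\Sigma=1$, with $P=abc$ and $\Omega=G^2(1+4G)/P$, they are as follows. All rows but the last two are summed cyclically.
\begin{center}\small
\begin{tabular}{l|l|l|r}\hline\hline
Name&$Y$&$\mu[Y]$&$\overline{\mu/G}$\\\hline
$k_+$&$(12)_A(30)_A$&$10G$&$10$\\
$k_-$&$(12)_B(30)_A$&$-G-\Omega$&$-3.2326$\\
$C_+$&$c\,(12)_A(30)_A$&$\frac92G+10G^2-\frac92P$&$2.3566$\\
$C_-$&$c\,(12)_B(30)_A$&$G-4G^2-\frac92P$&$-1.7674$\\
$E$&$(12)_AA_0B_3{:}(q_1q_1+q_2q_2)$&$\frac12G+26G^2+\frac92P-2\Omega$&$-0.2172$\\
$-C_-$&$(12)_BA_0B_3{:}(q_1q_1+q_2q_2)$&$-G+4G^2+\frac92P$&$1.7674$\\
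$F$&$(30)_A(A_1B_2+A_2B_1){:}q_3q_3$&$\frac32G+18G^2-9P-\Omega$&$-5.1086$\\
$\beta$&$\mathcal B$&$-2G+10G^2-\frac12\Omega$&$-2.6706$\\
$N$&$\mathcal N$&$-G+8G^2+\frac{27}2P-\Omega$&$4.8914$\\
$t_A$&$\av{A_1A_2A_0}A_3{:}q_1q_2$&$-4G^2$&$-0.1783$\\
$t_A$&$\av{A_1A_2A_3}A_0{:}q_1q_2$&$-4G^2$&$-0.1783$\\
$t_B$&$\av{B_1B_2B_3}A_0{:}q_1q_2$&$4G^2-G$&$-0.8217$\\\hline\hline
\end{tabular}
\end{center}
Every other structure either reduces to these through the Bianchi identity $A_iq_i=B_iq_i$, or is odd under a photon exchange and averages to zero.

For the last column we use the polar variables $(r,\phi)$ of Ref.~\cite{C17}, in which $G=(1-r^2)/12$ and $P=(4-3r^2+r^3\cos3\phi)/108$. The integrals are elementary because $(4-3r^2)^2-r^6=(1-r^2)(4-r^2)^2$. With $\ell=\ln\frac43$,
\begin{equation}
\overline G=\tfrac92\ell-\tfrac54,\qquad\overline{P/G}=2\ell,\qquad\overline{\Omega/G}=10-27\ell .
\end{equation}

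Set $H_\pm=k_\pm-C_\pm$, and let $e^{3-n}\rho^n$ stand for $m_n$. The terms of order $T$ in eqs.~\eqref{N4}--\eqref{N2} project to
\begin{align}
&\frac{H_+-2C_+}{45}h^3h_0-\frac{t_A+t_B}{30}h^3e_0-\frac{t_A}{45}eh^2h_0+\frac{H_++H_-+E-C_-}{180}eh^2e_0\nonumber\\
&\qquad+\frac{3C_++3C_--2H_+-2H_-+F}{180}e^2hh_0 .
\end{align}
By eq.~\eqref{exact}, the coefficient of $e^3e_0$ must be halved, which gives $0.02907$. Eq.~\eqref{N0} adds $0.00949$ to it.

The terms of order $T^0$ in eqs.~\eqref{C3}--\eqref{C22} project to $1/180$ times
\begin{align*}
e^2\rho\rho_0:&\ \ {-12}C_++98C_--4H_-+6N+20\beta-8t_A+24t_B=-238.0,\\
e\rho^2e_0:&\ \ 5C_++47C_--19H_++29H_--7E-3F+17N+14\beta+26t_A=-201.0,\\
\rho^3e_0:&\ \ 12C_+-36H_++30k_-+24\beta+24t_A=-412.2,\\
e\rho^2\rho_0:&\ \ {-48}C_++186C_--36H_++18H_-+12E+8\beta-16t_A+24t_B=-784.2,\\
\rho^3\rho_0:&\ \ {-18}C_++110C_--36H_++8H_--12E+18F+60\beta=-773.3 .
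\end{align*}
Sliding the two $\slashed k$ to the opposite arc produces different contractions, and we have checked that it gives the same first four numbers. Finally, the $1/T$ term of eq.~\eqref{D4} projects to
\[
\frac{14H_--13C_-}{90}-\frac\beta3+\frac N6=1.733 .
\]
Applying eq.~\eqref{Tint} to these results gives eq.~\eqref{delta}.

\begin{thebibliography}{99}\small
\bibitem{exp} Muon $g-2$ Collaboration, arXiv:2606.17323.
\bibitem{wp} R.~Aliberti et al., Phys. Rept. 1143 (2025) 1, arXiv:2505.21476.
\bibitem{C15} G.~Colangelo, M.~Hoferichter, M.~Procura and P.~Stoffer, JHEP 09 (2015) 074.
\bibitem{C17} G.~Colangelo, M.~Hoferichter, M.~Procura and P.~Stoffer, JHEP 04 (2017) 161.
\bibitem{kaon} G.~Eichmann, C.~S.~Fischer and R.~Williams, Phys. Rev. D 101 (2020) 054015; D.~Stamen et al., Eur. Phys. J. C 82 (2022) 432.
\bibitem{pbox} E.~J.~Estrada, J.~M.~M\'arquez, D.~Portillo-S\'anchez and P.~Roig, arXiv:2411.07115.
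\bibitem{C19} G.~Colangelo, F.~Hagelstein, M.~Hoferichter, L.~Laub and P.~Stoffer, JHEP 03 (2020) 101.
\bibitem{raya} K.~Raya, arXiv:2611.36428.
\bibitem{wl} M.~J.~Strassler, Nucl. Phys. B 385 (1992) 145; C.~Schubert, Phys. Rept. 355 (2001) 73.
\bibitem{fss} D.~Fliegner, M.~G.~Schmidt and C.~Schubert, Z. Phys. C 64 (1994) 111.
\bibitem{ahm} N.~Ahmadiniaz, C.~Lopez-Arcos, M.~A.~Lopez-Lopez and C.~Schubert, arXiv:2012.11791.
\bibitem{amm} R.~F.~O'Connell, Phys. Rev. 176 (1968) 1433; W.~Dittrich, J. Phys. A 11 (1978) 1191.
\bibitem{kelly} J.~J.~Kelly, Phys. Rev. C 70 (2004) 068202.
\bibitem{kuhn} S.~Laporta and E.~Remiddi, Phys. Lett. B 301 (1993) 440; J.~H.~K\"uhn, A.~I.~Onishchenko, A.~A.~Pivovarov and O.~L.~Veretin, Phys. Rev. D 68 (2003) 033018.
\bibitem{hsz} M.~Hoferichter, P.~Stoffer and M.~Zillinger, JHEP 02 (2025) 121.
\end{thebibliography}
\end{document}
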